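\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Int}{\mathrm{Int}}
\renewcommand{\bar}{\overline}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{figure}{section}

\title{A Capacity Recursion for the Cavender-Farris-Neyman Model with a Molecular Clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Coons and Sullivant on the
Cavender-Farris-Neyman model with a molecular clock. The theorem provides a quadratic
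Gr\"obner basis for the toric ideal of the model, determines the facets, volume and number
of vertices of its polytope, and shows that its Hilbert series is the same for all rooted
binary trees with $n$ leaves. All five statements are derived from one piecewise linear
recursion on the tree. Unfolding the recursion gives the facets. The monomials that attain
its bounds lead to the Gr\"obner basis. Finally, the recursion is the multiplication rule
for Chebyshev polynomials in a quotient of $\Z[z]$, so the Hilbert function can be read
from an $n$th power in that ring.
\end{abstract}

\section{Introduction}

A phylogenetic model describes how a genetic character changes along the branches of an
evolutionary tree. In the Cavender-Farris-Neyman (CFN) model, the character has two states
and switches between them at the same rate in both directions. The discrete Fourier
transform makes this model toric \cite{ES,HP}, and a good deal is known about the resulting
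variety. Its ideal has a quadratic Gr\"obner basis \cite{SS}, its Hilbert polynomial is
insensitive to the shape of the trivalent tree \cite{BW}, and it is tied to the Verlinde
formula through a toric degeneration \cite{SX}.

A \emph{molecular clock} places all leaves at the same distance from the root. Coons and
Sullivant \cite{CS} showed that the CFN model with a molecular clock, or CFN-MC model, is
again toric, and they established the following theorem. The purpose of this paper is to
prove it more simply.

\begin{thm*}[Coons and Sullivant]
Let $I_T$ and $R_T$ be the CFN-MC ideal and polytope of a rooted binary tree $T$ with
$n\geq 2$ leaves.
\begin{enumerate}
\item There is a Gr\"obner basis, and hence a generating set, of $I_T$ made of quadratic
binomials whose initial terms are squarefree. (Theorem \ref{thm:grobner})
\item The number of vertices of $R_T$ is the Fibonacci number $F_n$, where $F_0=F_1=1$.
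(Corollary \ref{cor:vertices})
\item For $n\geq 3$, the facets of $R_T$ are given by one explicit inequality for each
internal node, each pair of adjacent internal nodes, and each cluster of $T$. For $n=2$,
$R_T=[0,1]$. (Theorem \ref{thm:facets})
\item The polytope $R_T$ has normalized volume equal to the Euler zig-zag number $E_{n-1}$.
(Corollary \ref{cor:volume})
\item All trees $T$ with $n$ leaves give ideals $I_T$ with the same Hilbert series.
(Theorem \ref{thm:hilbert})
\end{enumerate}
\end{thm*}

The only earlier proof that we know of is the one in \cite{CS}, which has three long parts.
The facets are found by Fourier-Motzkin elimination through a chain of polytopes that starts
at the CFN polytope. The Gr\"obner basis is assembled from toric fiber products \cite{Sul},
together with a separate induction on ``liftable'' term orders for trees that do not split.
The Hilbert series are compared by a bijection of lattice points for each rotation of the
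tree, and this bijection relies on the normality supplied by the Gr\"obner basis.

We replace all three with the recursion
\[
c_v=\min(m-x_v,\ c_a+c_b-2x_v),
\]
in which $a$ and $b$ are the children of the node $v$. It decides whether an integer vector
$\bx$ is a sum of $m$ vertices of $R_T$, and each part of the theorem follows from it by a
direct argument. There are no auxiliary polytopes, fiber products or rotations, and no result
of \cite{CS} or about the CFN model is assumed.

Several ideas are borrowed. Blocked nodes, and the trading of subtrees between two vertices
of $R_T$ in order to unblock a node, appear in \cite[Section~6]{CS}, where they are used
near the site of a rotation. Here they are used at every node at once. Our last step, the
volume computation for caterpillars, is the one in \cite{CS} and rests on \cite{Sta}.
Subtree exchanges and reverse lexicographic tie-breaking are standard for models without a
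clock \cite{SS,Sul}. For the CFN model, counting lattice points by a product taken along the
tree goes back to Buczy\'nska and Wi\'sniewski \cite{BW}; see also \cite{SX}. The product
rule that we need is a form of Steinbach's formula for the diagonals of a regular polygon
\cite{Ste,Lang}. Xin and Zhong \cite{XZ}, following Jeffery, used Chebyshev polynomials to
count the lattice points of the polytope that arises here for caterpillars. What we add is
the recursion, the fact that it matches this product rule, and the resulting proofs.

The paper is organized as follows. Section 2 fixes terminology for trees. Section 3 defines
the ideal and the polytope and introduces the recursion. Section 4 finds the facets, and
Section 5 constructs the Gr\"obner basis. Section 6 computes the Hilbert function, from which
the number of vertices and the volume follow.

\section{Preliminaries on Trees}

Throughout, $T$ is a rooted binary tree with $n\geq 2$ leaves, drawn with its root $\rho$ on
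top. Its $n-1$ non-leaf nodes are \emph{internal} and form the set $\Int(T)$. Whenever $v$
denotes an internal node, $a$ and $b$ denote its two children, in a fixed order. For any node
$u$, the subtree consisting of $u$ and its descendants is $T_u$. For $\bx\in\R^{\Int(T)}$ and
$C\subseteq\Int(T)$, we write $x(C)=\sum_{v\in C}x_v$.

\begin{definition}
A \emph{cluster node} is a node with three internal neighbors, that is, a non-root node with
two internal children. A \emph{cluster} is a nonempty connected set $C$ of cluster nodes. Its
\emph{neighbor set} $N(C)$ consists of the nodes outside $C$ that are adjacent to a node of $C$.
\end{definition}

The nodes of a cluster $C$ have $2|C|$ children, of which $|C|-1$ lie in $C$. The other
$|C|+1$ children, together with the parent of the highest node of $C$, make up $N(C)$. Thus
$|N(C)|=|C|+2$.

\begin{example}
The tree in Figure \ref{fig:tree} will serve as a running example. Its only cluster is
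$\{2\}$, with neighbor set $\{1,3,4\}$.
\end{example}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.55]
\draw (0,0)--(3.5,3.5)--(7,0);
\draw (1,1)--(2,0);
\draw (2.5,2.5)--(5,0);
\draw (4,1)--(3,0);
\fill (3.5,3.5) circle (.1) node[left] {$1$};
\fill (2.5,2.5) circle (.1) node[left] {$2$};
\fill (1,1) circle (.1) node[left] {$3$};
\fill (4,1) circle (.1) node[right] {$4$};
\end{tikzpicture}
\caption{A five-leaf tree with its internal nodes labeled.}
\label{fig:tree}
\end{figure}

\section{The CFN-MC Model and Its Capacities}

In this section we recall the ideal and polytope of the model in Fourier coordinates, and we
characterize the sums of $m$ vertices of the polytope. The derivation of these coordinates
from the Markov process is in \cite[Section~3]{CS} and will not be needed.

\subsection{Top-Sets}

\begin{definition}
A \emph{path system} is a set, possibly empty, of pairwise disjoint paths in $T$, each
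joining two distinct leaves. The highest nodes of these paths form its \emph{top-set}
$S\subseteq\Int(T)$. The indicator vector $[S]\in\R^{\Int(T)}$ is a \emph{top-vector}.
\end{definition}

Since no node has degree above three, such paths are edge-disjoint exactly when they are
node-disjoint.

\begin{definition}
The \emph{CFN-MC polytope} $R_T$ is the convex hull of the top-vectors. Let $\K[r]$ be the
polynomial ring over a field $\K$ with one variable $r_S$ for each top-set $S$. The
\emph{CFN-MC ideal} $I_T\subset\K[r]$ is the kernel of the monomial map
$r_S\mapsto t_0\prod_{v\in S}t_v$.
\end{definition}

The image of a monomial $r_{S_1}\cdots r_{S_m}$ records exactly its degree $m$ and the sum
$[S_1]+\dots+[S_m]$. To study these sums, we first describe top-sets by a local condition.

\begin{definition}
Let $S\subseteq\Int(T)$. A node $u$ is \emph{free} in $S$ if some downward path from $u$ to a
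leaf, including $u$ itself, avoids $S$. Otherwise $u$ is \emph{blocked}. The \emph{status} of
$u$ is $1$ if it is free and $0$ if it is blocked.
\end{definition}

The status of $u$ depends only on $S\cap T_u$. Leaves are always free, and for an internal
node $v$,
\begin{equation}\label{eqn:free}
v \text{ is free} \iff v\notin S \text{ and at least one of } a,b \text{ is free.}
\end{equation}

\begin{lemma}\label{lem:local}
A set $S\subseteq\Int(T)$ is a top-set if and only if both children of every $v\in S$ are
free in $S$.
\end{lemma}

\begin{proof}
In a path system with top-set $S$, the path with highest node $v$ contains no other element of
$S$, so both children of $v$ are free. Conversely, for each $v\in S$ choose downward paths
from its two children to leaves that avoid $S$, and join them through $v$. Walking toward the
root from any node of the resulting path, the first element of $S$ that one meets is $v$. So
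the paths for different $v$ are disjoint.
\end{proof}

The \emph{type} of a top-set $S$ at an internal node $v$ is the word that lists the statuses
of $v,a,b$. By Lemma \ref{lem:local} and (\ref{eqn:free}), the type is $011$ if $v\in S$, and
it is one of $000$, $111$, $110$, $101$ if $v\notin S$.

\begin{lemma}\label{lem:count}
Let $S_1,\dots,S_m$ be top-sets with $\sum_i[S_i]=\bx$, and let $g_u$ count the indices $i$
for which $u$ is free in $S_i$. Fix $v\in\Int(T)$, and let $\mu_\tau$ count the indices $i$
for which $S_i$ has type $\tau$ at $v$. Then $\mu_{011}=x_v$ and
\begin{align*}
\mu_{000}&=(m-x_v)-g_v, & \mu_{110}&=g_v+x_v-g_b,\\
\mu_{111}&=(g_a+g_b-2x_v)-g_v, & \mu_{101}&=g_v+x_v-g_a.
\end{align*}
In particular, $g_v\leq\min(m-x_v,\ g_a+g_b-2x_v)$, with equality unless both of the types
$000$ and $111$ occur at $v$.
\end{lemma}

\begin{proof}
Each identity is additive in the list $S_1,\dots,S_m$. It therefore suffices to take $m=1$,
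where it holds for each of the five types by inspection.
\end{proof}

\subsection{Capacities}

Turning the inequality of Lemma \ref{lem:count} into an equation gives our main definition.

\begin{definition}
Let $m$ be a positive integer and let $\bx\in\R^{\Int(T)}$. The \emph{capacity} of a leaf
$\ell$ is $c_\ell=m$, and the capacity of an internal node $v$ is
\begin{equation}\label{eqn:capacity}
c_v=\min(m-x_v,\ c_a+c_b-2x_v).
\end{equation}
The vector $\bx$ is \emph{$m$-admissible} if
\begin{equation}\label{eqn:admissible}
0\leq x_v\leq\min(c_a,c_b)\quad\text{for all } v\in\Int(T).
\end{equation}
\end{definition}

If $\bx$ is $m$-admissible, then every capacity is at most $m$, and both entries of the
minimum in (\ref{eqn:capacity}) are at least $c_a-x_v$ and at least $c_b-x_v$. So
\begin{equation}\label{eqn:bounds}
0\leq c_a-x_v\leq c_v \quad\text{and}\quad 0\leq c_b-x_v\leq c_v.
\end{equation}
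In particular, all capacities lie in $[0,m]$.

\begin{prop}\label{prop:sums}
A vector $\bx\in\Z^{\Int(T)}$ is a sum of $m$ top-vectors if and only if it is $m$-admissible.
\end{prop}

\begin{proof}
Suppose that $\bx=[S_1]+\dots+[S_m]$. Lemma \ref{lem:count} and induction from the leaves
give $g_u\leq c_u$ for all nodes $u$. By Lemma \ref{lem:local},
$0\leq x_v\leq\min(g_a,g_b)\leq\min(c_a,c_b)$.

Conversely, let $\bx$ be $m$-admissible. Working down from the root, we choose subsets $A_u$
and $X_v$ of $\{1,\dots,m\}$ with $|A_u|=c_u$ and $|X_v|=x_v$. Let $A_\rho$ be any subset of
size $c_\rho$. Given $A_v$, choose $X_v$ disjoint from it, which is possible since
$c_v\leq m-x_v$. By (\ref{eqn:bounds}) and the inequality $c_v\leq(c_a-x_v)+(c_b-x_v)$, we can
write $A_v$ as a union of two subsets of sizes $c_a-x_v$ and $c_b-x_v$. Add $X_v$ to each of
them to obtain $A_a$ and $A_b$. Then
\[
A_v=(A_a\cup A_b)\setminus X_v \quad\text{and}\quad X_v\subseteq A_a\cap A_b,
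\]
while $A_\ell=\{1,\dots,m\}$ for each leaf $\ell$. Put $S_i=\{v: i\in X_v\}$. Comparison with
(\ref{eqn:free}) shows that $u$ is free in $S_i$ exactly when $i\in A_u$. Hence each $S_i$ is
a top-set by Lemma \ref{lem:local}, and $\sum_i[S_i]=\bx$.
\end{proof}

\section{Facets of the CFN-MC Polytope}

In this section we show that the inequalities (\ref{eqn:admissible}) cut out $mR_T$, and we
obtain the facets by unfolding the recursion.

\begin{prop}\label{prop:polytope}
The dilate $mR_T$ is the set of $m$-admissible vectors. Consequently, its lattice points are
exactly the sums of $m$ top-vectors.
\end{prop}

\begin{proof}
By induction, each capacity is a minimum of finitely many integer linear forms in $(m,\bx)$.
So the $m$-admissible vectors form the dilate $mP$ of a rational polytope
$P\subseteq[0,1]^{\Int(T)}$. Proposition \ref{prop:sums} with $m=1$ gives $R_T\subseteq P$. If
$\bx$ is a vertex of $P$, choose $m$ so that $m\bx$ is integral. Then $m\bx$ is a sum of $m$
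top-vectors by Proposition \ref{prop:sums}, so $\bx\in R_T$. Hence $P=R_T$.
\end{proof}

\begin{example}
In Figure \ref{fig:tree}, take $m=1$ and $\bx\in[0,1]^4$. Then $c_3=1-x_3$, $c_4=1-x_4$ and
$c_2=\min(1-x_2,\ 2-2x_2-x_3-x_4)$. The condition $x_1\leq c_2$ says that $x_1+x_2\leq 1$ and
$x_1+2x_2+x_3+x_4\leq 2$.
\end{example}

When $n=2$, the top-sets are $\emptyset$ and $\{\rho\}$, so $R_T=[0,1]$. All larger trees
behave as in the example.

\begin{thm}\label{thm:facets}
For $n\geq3$, the following is a complete and irredundant list of facet inequalities of $R_T$:
\begin{enumerate}
\item[(a)] $x_v\geq0$ for each internal node $v$,
\item[(b)] $x_u+x_v\leq1$ for each pair $\{u,v\}$ of adjacent internal nodes,
\item[(c)] $2x(C)+x(N(C))\leq|C|+1$ for each cluster $C$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $m=1$. If a child of $v$, say $b$, is a leaf and $x_v\leq c_a$, then
$c_a+c_b-2x_v\geq 1-x_v$. So we may replace (\ref{eqn:capacity}) by $c_v=1-x_v$ at all nodes
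with a leaf child. Indeed, by induction from the leaves, the two recursions agree at any
$\bx$ that satisfies (\ref{eqn:admissible}) for either of them. With this change, $R_T$ is
cut out by (a) and the conditions $x_p\leq c_u$, where $u$ is a non-root node and $p$ is its
parent.

If $u$ is a leaf, the condition is $x_p\leq1$. It follows from (a) and (b), because $p$ has an
internal neighbor when $n\geq3$. If $u$ is internal, unfold the recursion for $c_u$. At a
cluster node $v$ we either stop, taking $1-x_v$, or continue to both children. At any other
node we must stop. The nodes at which we continue form either the empty set or an arbitrary
cluster with highest node $u$. Thus $c_u$ is the minimum of $1-x_u$ and the quantities
\[
\sum_{w\in N(C)\setminus\{p\}}(1-x_w)-2x(C)=|C|+1-2x(C)-x(N(C))+x_p
\]
over these clusters $C$. So $x_p\leq c_u$ is equivalent to (b) for $\{u,p\}$ together with (c)
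for these clusters. This shows that (a), (b) and (c) define $R_T$.

It remains to see that each inequality gives its own facet. This is clear for (a), since $R_T$
contains the origin and all standard basis vectors. The other inequalities have the form
$2x(C)+x(N)\leq|C|+1$ with $|N|=|C|+2$, where for (b) we take $C=\emptyset$ and $N=\{u,v\}$.
The set $K=C\cup N$ spans a subtree in which the nodes of $C$ have degree three and those of
$N$ have degree one. In particular, $K$ determines the inequality.

Fix such a pair $(C,N)$. Let $y_v$ be $0$ on $C$, $1$ on $N$ and $-1$ outside $K$, and put
$x_v=\frac13(1+y_v/|N|)>0$. For any pair $(C',N')$ from the list, with union $K'$,
\[
2x(C')+x(N')=|C'|+\frac23+\frac{s}{3|N|},\qquad\text{where } s=y(K')+y(C').
\]
Each node of $N\cap C'$ has two neighbors in $K'\setminus K$, and a node outside the connected
set $K$ has at most one neighbor in $K$. Hence
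$y(C')\leq|N\cap C'|\leq\frac12|K'\setminus K|$. Since $y(K')=|N\cap K'|-|K'\setminus K|$, we get
\[
s\leq|N\cap K'|-\tfrac12|K'\setminus K|\leq|N|.
\]
If $s=|N|$, then $N\subseteq K'\subseteq K$, and so $K'=K$ because $K'$ is connected and
contains all leaves of the subtree $K$. Conversely, $K'=K$ gives $s=|N|$. Thus $\bx$ satisfies
the chosen inequality with equality and all others strictly, as required.
\end{proof}

\section{A Gr\"obner Basis for the CFN-MC Ideal}

The \emph{exchange} of two top-sets $S,S'$ at a node $u$ is the pair of sets
\[
\bar S=(S\setminus T_u)\cup(S'\cap T_u),\qquad \bar S'=(S'\setminus T_u)\cup(S\cap T_u).
\]
Let $\G_T$ be the set of nonzero binomials $r_Sr_{S'}-r_{\bar S}r_{\bar S'}$ arising from
exchanges in which $\bar S$ and $\bar S'$ are again top-sets. An exchange preserves
$[S]+[S']$, so $\G_T\subset I_T$. Our goal in this section is the following result.

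\begin{thm}\label{thm:grobner}
For the term order $\prec$ of Definition \ref{def:order}, the set $\G_T$ is a Gr\"obner basis
of $I_T$, and its initial terms are squarefree.
\end{thm}

We need two kinds of exchange. The \emph{weight} of a top-set is its number of blocked nodes,
and the weight of $r_{S_1}\cdots r_{S_m}$ is the sum of the weights of the $S_i$.

\begin{lemma}\label{lem:exchange}
Let $S$ and $S'$ be top-sets and let $v\in\Int(T)$.
\begin{enumerate}
\item[(i)] If $v$ has the same status in $S$ and $S'$, then the exchange at $v$ gives two
top-sets with the same total weight as before. The set $\bar S$ has the types of $S'$ inside
$T_v$ and the types of $S$ outside $T_v$.
\item[(ii)] If $S$ has type $111$ at $v$ and $S'$ has type $000$ at $v$, then the exchange at
the child $a$ gives two top-sets with smaller total weight.
\end{enumerate}
\end{lemma}

\begin{proof}
An exchange at $u$ swaps the statuses inside $T_u$ between the two sets. The only other nodes
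whose status can change are the ancestors of $u$. In (i) the status of $v$ is unchanged, so by
(\ref{eqn:free}) no ancestor changes status either. The claims follow from
Lemma \ref{lem:local}.

In (ii), the node $v$ belongs to neither set. After the exchange, $b$ is free in $\bar S$ and
$a$ is free in $\bar S'$. So $v$ stays free in the first set and becomes free in the second.
By (\ref{eqn:free}), no ancestor of $v$ goes from free to blocked, and so the total weight
drops. The condition of Lemma \ref{lem:local} is inherited inside $T_a$. Outside $T_a$, the
only node that can lose a free child is $v$, which lies in neither $\bar S$ nor $\bar S'$. So
both are top-sets.
\end{proof}

\begin{example}
In Figure \ref{fig:tree}, the top-sets $\emptyset$ and $\{3,4\}$ have types $111$ and $000$ at
node $2$. The exchange at node $3$ turns them into $\{3\}$ and $\{4\}$ and lowers the total
weight from three to two.
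\end{example}

\begin{definition}\label{def:order}
Order the five types arbitrarily, and list the internal nodes so that each comes before its
descendants. Write $S<S'$ if $S$ has the smaller type at the first node where the types of
$S$ and $S'$ differ. This is a total order, since a top-set consists of its nodes of type
$011$. The term order $\prec$ compares monomials first by degree, then by weight, and then
reverse lexicographically: the smaller monomial is the one with the higher power of $r_S$,
where $S$ is the $<$-least top-set at which the exponents differ.
\end{definition}

Call a monomial \emph{reduced} if it is not divisible by the initial term of any element of
$\G_T$.

\begin{prop}\label{prop:reduced}
A reduced monomial $r_{S_1}\cdots r_{S_m}$ is determined by $m$ and $\bx=\sum_i[S_i]$.
\end{prop}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. By Lemma \ref{lem:exchange}(ii), there
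is no node at which both of the types $000$ and $111$ occur among the $S_i$. So by
Lemma \ref{lem:count}, the numbers $g_u$ satisfy the recursion (\ref{eqn:capacity}), and
$g_u=c_u$ for all $u$. The formulas of that lemma now show that $m$ and $\bx$ determine which
types occur at each node.

Let $S_1$ be $<$-least among the $S_i$. Its type at the root is the least type that occurs
there. We claim that its type at any other internal node $v$ is the least of those types that
occur at $v$ and give $v$ the status it has in $S_1$. If not, then some $S_i$ gives $v$ the
same status but has a smaller type at $v$. Exchange $S_1$ and $S_i$ at $v$. No node listed
before $v$ lies in $T_v$, so Lemma \ref{lem:exchange}(i) gives $\bar S_1<S_1\leq S_i$, with no
change in total weight. Then $r_{S_1}r_{S_i}\succ r_{\bar S_1}r_{\bar S_i}$, which contradicts
the assumption that the monomial is reduced.

The status of $v$ is recorded in the type at its parent. So the claim determines the types of
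$S_1$ from the root downward, and hence determines $S_1$. The monomial
$r_{S_2}\cdots r_{S_m}$ is also reduced, and by induction it is determined by $m-1$ and
$\bx-[S_1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grobner}]
The remainder of any $f\in I_T$ on division by $\G_T$ lies in $I_T$ and is a linear
combination of reduced monomials. By Proposition \ref{prop:reduced}, these monomials have
distinct images under the map defining $I_T$, so the remainder is zero. Thus $\G_T$ is a
Gr\"obner basis. Since top-vectors have entries $0$ and $1$, an equation $2[S]=[S']+[S'']$
forces $S=S'=S''$. So no element of $\G_T$ has a term $r_S^2$.
\end{proof}

\section{The Ehrhart Function and Its Consequences}

The Hilbert function $H_T(m)=\dim_\K(\K[r]/I_T)_m$ counts the distinct sums of $m$ top-vectors.
By Proposition \ref{prop:polytope}, for $m\geq1$ it equals the Ehrhart function
$\#(mR_T\cap\Z^{\Int(T)})$ and counts the $m$-admissible integer vectors. In this section we
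compute it.

Define the rescaled Chebyshev polynomials $U_j\in\Z[z]$ by $U_0=1$, $U_1=z$ and
$U_{j-1}+U_{j+1}=zU_j$. Since $U_j$ is monic of degree $j$, the ring
\[
V_m=\Z[z]/\langle U_{m+1}-U_m\rangle
\]
has $U_0,\dots,U_m$ as a $\Z$-basis. Let $\sigma:V_m\to\Z$ be the linear map that sends each of
these basis elements to $1$.

\begin{thm}\label{thm:hilbert}
For all $m\geq1$, we have $H_T(m)=\sigma(U_m^{\,n})$. In particular, the Hilbert series of $I_T$
and the Ehrhart polynomial of $R_T$ are determined by $n$.
\end{thm}

\subsection{Capacities and Chebyshev Polynomials}

The theorem holds because the recursion (\ref{eqn:capacity}) is the multiplication table of
$V_m$.

\begin{lemma}\label{lem:product}
For $0\leq i,j\leq m$, the following identity holds in $V_m$:
\[
U_iU_j=\sum_{h=0}^{\min(i,j)}U_{\min(m-h,\ i+j-2h)}.
\]
\end{lemma}

\begin{proof}
Assume that $j\leq i$. The substitution $z=q+q^{-1}$ gives
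$U_i=(q^{i+1}-q^{-i-1})/(q-q^{-1})$ and $U_j=q^j+q^{j-2}+\dots+q^{-j}$. Multiplying these
yields the classical identity
\begin{equation}\label{eqn:cg}
U_iU_j=\sum_{h=0}^{j}U_{i+j-2h}
\end{equation}
in $\Z[z]$. In $V_m$ we also have the reflection $U_{m+1+s}=U_{m-s}$ for $-1\leq s\leq m$. It
holds for $s=-1$ and $s=0$ by definition, and the three-term recurrence gives the remaining
cases.

Put $d=i+j-m\leq j$. The minimum in the statement is $i+j-2h$ when $h>d$, and it is $m-h$ when
$h\leq d$. So the terms with $h>d$ agree with those of (\ref{eqn:cg}), and it remains to show
for $d\geq0$ that
\[
U_{m+d}+U_{m+d-2}+\dots+U_{m-d}=\sum_{s=0}^{d}U_{m-s}.
\]
The terms on the left with index at most $m$ are the $U_{m-s}$ with $0\leq s\leq d$ and
$s\equiv d \pmod 2$. The others are the $U_{m+1+s}$ with $0\leq s\leq d$ and
$s\not\equiv d\pmod 2$. Applying the reflection to the latter completes the proof.
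\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hilbert}]
For a node $u$, let $Z_u=\sum U_{c_u}\in V_m$, where the sum runs over the $m$-admissible
integer vectors of the tree $T_u$. For a leaf $\ell$ there is only the empty vector, so
$Z_\ell=U_m$. An admissible integer vector for $T_v$ consists of one for $T_a$, one for $T_b$,
and an integer $x_v$ with $0\leq x_v\leq\min(c_a,c_b)$. By (\ref{eqn:capacity}) and
Lemma \ref{lem:product}, the sum of $U_{c_v}$ over the choices of $x_v$ is $U_{c_a}U_{c_b}$.
Hence $Z_v=Z_aZ_b$, and so $Z_\rho=U_m^{\,n}$. Applying $\sigma$ counts the summands of
$Z_\rho$, of which there are $H_T(m)$.
\end{proof}

\begin{example}
In $V_2$ we have $U_2U_1=U_1+U_2$ and $U_2^2=U_0+U_1+U_2$, so $U_2^5=6U_0+11U_1+14U_2$.
Therefore $2R_T$ has $31$ lattice points for every tree $T$ with five leaves.
\end{example}

\subsection{Vertices and Volume}

The last two parts of the main theorem come from the case $m=1$ and the limit $m\to\infty$.

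\begin{cor}\label{cor:vertices}
The polytope $R_T$ has $F_n$ vertices.
\end{cor}

\begin{proof}
Every top-vector is a vertex of the unit cube, and hence of $R_T$. So the number of vertices
is $H_T(1)=\sigma(z^n)$, computed in $V_1=\Z[z]/\langle z^2-z-1\rangle$. The numbers
$\sigma(z^n)$ satisfy the Fibonacci recurrence, and $\sigma(1)=\sigma(z)=1$.
\end{proof}

Recall that the Euler zig-zag number $E_d$ counts the permutations $\pi$ of $\{1,\dots,d\}$
with $\pi_1<\pi_2>\pi_3<\cdots$, and that normalized volume in $\R^d$ is $d!$ times Euclidean
volume.

\begin{cor}\label{cor:volume}
The normalized volume of $R_T$ equals $E_{n-1}$.
\end{cor}

\begin{proof}
Let $d=n-1$. The Euclidean volume of $R_T$ is $\lim_{m\to\infty}H_T(m)/m^d$. So by
Theorem \ref{thm:hilbert} we may take $T$ to be the caterpillar, whose internal nodes form a
downward path $1,\dots,d$. This tree has no clusters. By Theorem \ref{thm:facets}, or directly
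when $n=2$,
\[
R_T=\{\bx\in[0,1]^d : x_i+x_{i+1}\leq1 \text{ for } 1\leq i<d\}.
\]
Replacing $x_i$ by $1-x_i$ for even $i$ preserves volume and maps $R_T$ onto the part of the
cube where $x_1\leq x_2\geq x_3\leq\cdots$. The $d!$ orderings of the coordinates divide the
cube into simplices of equal volume, and this part is the union of exactly $E_d$ of them.
\end{proof}

\end{document}
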